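\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{rk}[tm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\ep{\varepsilon}
\def\cl{c_{\rm lin}}
\def\cM{\mathcal M}

\title{Parabolic-elliptic chemotaxis model with logarithmic sensing and logistic type source on $\R$: backward traveling waves and spreading speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper deals with front propagation in the chemotaxis system
\[
\begin{cases}
u_t=u_{xx}-\big(u\,\Theta(v_x/v)\big)_x+f(u),& x\in\R,\\
0=v_{xx}-m^2v+m^2u,& x\in\R,
\end{cases}
\]
where $m>0$, $\Theta$ is odd and nondecreasing, and $f$ is a concave logistic type source with $f'(0)=1$. Calvez, Perthame and Yasuda formally derived the value $\cl=\min_{\kappa>0}\{\kappa+\kappa^{-1}-\Theta(\min\{\kappa,m\})\}$ for the minimal wave speed. They also observed numerically backward waves, in which the unstable state $(0,0)$ invades the stable state $(1,1)$.

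We prove that backward waves exist. More precisely, $\cl$ is the minimal wave speed if $m<1$ and $m^2\max_{[-m,m]}\Theta'$ is small, a condition under which $\cl=2-\Theta(m)$ can be any negative number. It is also the minimal wave speed if $m>1$ and $\Theta$ is small and concave on $[0,m]$. On the other hand, we show that the formula is false in general: in an explicit range of parameters, every wave is strictly faster than $\cl$. Finally, for long-range signals, we prove that $2-\Theta(m)$ is the exact speed of solutions with front-like initial data, and that even, compactly supported populations spread if $\Theta(m)<2$ and stay confined for all time if $\Theta(m)>2$.
\end{abstract}

\section{Introduction and statement of the main results}

This paper is concerned with the following parabolic-elliptic chemotaxis system with logarithmic sensing,
\begin{equation}\label{P}
\begin{cases}
u_t=u_{xx}-\big(u\,\Theta(v_x/v)\big)_x+f(u),& x\in\R,\\
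0=v_{xx}-m^2v+m^2u,& x\in\R.
\end{cases}
\end{equation}
Here $u(t,x)$ is the density of a cell population, $v(t,x)$ is the concentration of an attractant secreted by the cells, $1/m$ is the range of the signal, and $f$ describes growth and saturation. In accordance with the Weber-Fechner law, the cells respond to the relative gradient $v_x/v$, as in the model of Keller and Segel \cite{KS}. There are two main examples. The first is
\begin{equation}\label{sing}
\Theta(p)=\chi p,\qquad f(u)=u(1-u),
\end{equation}
the model with singular sensitivity $\chi/v$ and logistic source. The second is
\begin{equation}\label{flux}
\Theta(p)=\frac{2\chi}{\pi}\arctan\frac p\delta,\qquad f(u)=\min\Big\{u,\frac{1-u}{r}\Big\},
\end{equation}
with $\chi,\delta,r>0$. After rescaling, this is the flux-limited model of Calvez, Perthame and Yasuda \cite{CPY}.

When $\Theta\equiv0$, the first equation of \eqref{P} is the Fisher-KPP equation \cite{Fi,KPP}. Its traveling waves connecting $1$ and $0$ have minimal speed $2$, and compactly supported populations spread at that speed \cite{AW}.

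The influence of chemotaxis on this picture has been studied extensively for the constant sensitivity drift $\chi v_x$. See, for example, \cite{HR,NPR,SS1,Sh} for traveling waves, \cite{SS3} for transition fronts in time dependent media, and \cite{HH,SSX} for spreading speeds. With that drift, chemotaxis never slows down the invasion \cite{HH,SSX}, weak attraction leaves the speed equal to $2$ \cite{SSX}, and strong repulsion increases it \cite{GHT}. A slowdown is known when the diffusion is degenerate \cite{JWXY}. For \eqref{sing} and related models, boundedness, persistence and spikes have been studied on bounded domains (see \cite{CRS,KuS,KSX} and the references therein).

System \eqref{P} behaves differently, because its drift does not vanish ahead of a front. If $u$ decays like $e^{-\kappa x}$, then $-v_x/v$ tends to $\min\{\kappa,m\}$. From this observation, the authors of \cite{CPY} formally obtained the minimal wave speed
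\begin{equation}\label{clin}
\cl=\min_{\kappa>0}c(\kappa),\qquad c(\kappa)=\kappa+\frac1\kappa-\Theta(\min\{\kappa,m\}).
\end{equation}
This number may be negative, and their simulations indeed show \emph{backward} waves, in which the unstable empty state takes over the stable saturated one. The measured speeds are close to $\cl$, with small deviations for intermediate parameters. For the discontinuous response $\chi\,{\rm sign}$, under which the saturated state is always unstable, they also computed a piecewise explicit wave, whose compatibility conditions they checked numerically. To our knowledge, it has remained open whether \eqref{P} has backward waves leaving a stable state, and whether \eqref{clin} is the true minimal speed.

Our objective is to answer these two questions, and to find out which speed the initial value problem selects. We first fix the notation and then state the results.

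\subsection{Notation and standing assumptions}

The following is assumed throughout.

\medskip
\noindent{\bf (H)} {\it $\Theta\in C^2(\R)$ is odd and nondecreasing. The function $f$ is concave on $[0,\infty)$, $f(1)=0$, and there is $L\ge1$ such that $u-Lu^2\le f(u)\le u$ for $0\le u\le1$.}
\medskip

Put $P(u)=f(u)/u$ and $P(0)=1$. Then $P$ is continuous and nonincreasing, and by concavity there are $b,b_1>0$ such that
\begin{equation}\label{fb}
f(u)\le b(1-u)\quad(u\ge0),\qquad |P(u)|\ge b_1|1-u|\quad(0\le u\le2).
\end{equation}
The largest drift and the stiffness of the response are measured by
\[
\beta=\Theta(m),\qquad \gamma=m^2\max_{[-m,m]}\Theta'.
\]
Note that $2-\beta\le\cl\le2$, and that $\cl=2-\beta$ if $m\le1$.

For a bounded function $u\ge0$ which is not a.e. zero, let
\[
A(x)=\int_x^\infty e^{-m(y-x)}u(y)\,dy,\quad B(x)=\int_{-\infty}^xe^{-m(x-y)}u(y)\,dy,\quad S=A+B,\quad R=\frac AS.
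\]
The bounded solution of the second equation of \eqref{P} is $v=mS/2$. Set $p=-v_x/v=m(1-2R)$ and $\theta=\theta[u]=\Theta(p)$. Then $|p|\le m$, $|\theta|\le\beta$, and \eqref{P} reads
\begin{equation}\label{ueq}
u_t=u_{xx}+(\theta u)_x+f(u).
\end{equation}
Solutions of the form $u=U(x-ct)$ satisfy
\begin{equation}\label{W}
U''+(aU)'+f(U)=0,\qquad a=c+\theta[U].
\end{equation}
A bounded positive solution of \eqref{W} on $\R$ with $U(\infty)=0$ is called a \emph{semi-wave} with speed $c$. It is called a \emph{traveling wave} if in addition $U(-\infty)=1$.

Initial functions $u_0\in L^\infty(\R)$ are nonnegative and nonzero. We call $u_0$ \emph{front-like} if it vanishes for large $x$ and is bounded below by a positive constant near $-\infty$. We call it \emph{admissible} if it is front-like or compactly supported.

Fix any $m_0\in(0,1)$ and $\beta_0\in(0,2)$. We use three further hypotheses, in which the positive constants $\gamma_0=\gamma_0(f,m_0)$, $m_1=m_1(f,\beta_0)\le\frac12$ and $\ep_0=\ep_0(f,m)$ are determined in the proofs.

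\medskip
\noindent{\bf (H1)} {\it $m\le m_0$ and $\gamma\le\gamma_0$.}

\smallskip
\noindent{\bf (H2)} {\it $m\le m_1$, $\beta\le\beta_0$, and $\Theta$ is concave on $[0,m]$.}

\smallskip
\noindent{\bf (H3)} {\it $m>1$, $\|\Theta\|_{C^2([-m,m])}\le\ep_0$, and $\Theta$ is concave on $[0,m]$.}
\medskip

Observe that (H1) allows $\beta$ to be arbitrarily large, and that (H2) allows $\gamma$ to be arbitrarily large.

\subsection{Main results}

Our first theorem is on the existence of traveling waves.

\begin{tm}\label{T1}
If {\bf (H1)} or {\bf (H3)} holds, then \eqref{P} has a traveling wave with speed $\cl$. In particular, if {\bf (H1)} holds and $\beta>2$, then it has a traveling wave with the negative speed $2-\beta$.
\end{tm}

The second theorem shows that these waves are the slowest ones, and that \eqref{clin} is not the minimal speed in general.

\begin{tm}\label{T2}
\begin{itemize}
\item[(1)] Every semi-wave has speed $c\ge2-\beta$.
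\item[(2)] If {\bf (H3)} holds, then every semi-wave has speed $c\ge\cl$.
\item[(3)] Suppose that $m\ge1$, and that $\ell:=\min_{[-m,m]}\Theta'$ satisfies $\ell>0$ and $\ell\ge1-m^{-2}$. Then there is $\ep>0$ such that every semi-wave has speed $c\ge\cl+\ep$. This remains true when $m$ is replaced in \eqref{P} and \eqref{clin} by any $\tilde m$ with $|\tilde m-m|<\ep$.
\end{itemize}
\end{tm}

The third theorem is on the initial value problem. In it, $C$ is a constant depending on the solution.

\begin{tm}\label{T3}
Suppose that {\bf (H1)} or {\bf (H2)} holds, so that $\cl=2-\beta$. Let $u$ be the solution of \eqref{ueq} with initial function $u_0$.
\begin{itemize}
\item[(1)] If $u_0$ is front-like, then $u(t,x)\le Ce^{-(x-\cl t)}$ for all $t\ge0$, $x\in\R$, and
\[
\liminf_{t\to\infty}\ \inf_{x\le ct}u(t,x)>0\quad\text{for every }c<\cl.
\]
\item[(2)] If $\beta<2$ and $u_0$ has compact support, then $u(t,x)\le Ce^{-(|x|-\cl t)}$ for all $t\ge0$, $x\in\R$, and
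\[
\liminf_{t\to\infty}\ \inf_{|x|\le ct}u(t,x)>0\quad\text{for every }0<c<\cl.
\]
\item[(3)] If $\beta>2$ and $u_0$ is even with compact support, then $u(t,x)\le Ce^{-|x|}$ for all $t\ge0$, $x\in\R$, and $\liminf_{t\to\infty}u(t,0)>0$.
\end{itemize}
\end{tm}

\begin{rk}\rm
\begin{itemize}
\item[(1)] In the model \eqref{flux}, backward waves exist for some $(m,\delta)$ if and only if $\chi>2$. Necessity follows from Theorem \ref{T2}(1), since $\beta<\chi$. For sufficiency, fix $\delta/m$ so small that $\beta>2$ and let $m\to0$. Then $\gamma=O(m)$, and (H1) holds.

\item[(2)] In both examples, the mode $e^{i\xi x}$ of the linearization at $u=1$ has growth rate $f'(1)-\xi^2+\Theta'(0)m^2\xi^2/(m^2+\xi^2)$. So the state invaded by the backward waves is linearly stable when $\gamma$ is small. By contrast, (H2) includes responses for which $u=1$ is unstable to pattern formation.

\item[(3)] In \cite{CPY}, the minimum \eqref{clin} is evaluated for \eqref{flux} in three cases: $m<1$; $0<1-m^{-2}<\Theta'(m)$; and $1-m^{-2}\ge\Theta'(m)$. Theorem \ref{T2}(3) shows that the formula fails throughout the second case, and in parts of the other two.

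\item[(4)] For \eqref{sing} with $m$ fixed and $\chi$ small, the minimal wave speed is $2-\chi m$ if $m<1$ and $2\sqrt{1-\chi}$ if $m>1$. If $m=1$, there is no wave with the predicted speed $2-\chi$ for any $\chi>0$.

\item[(5)] We have not optimized $\gamma_0,m_1,\ep_0$, and we do not claim that they reach the parameter values simulated in \cite{CPY}. We do not determine the exact set of parameters on which \eqref{clin} is valid, nor the spreading speed for $m\ge1$.
\end{itemize}
\end{rk}

Section 2 collects preliminary lemmas. Theorems \ref{T1} and \ref{T2} are proved in Sections 3 and 4. Section 5 contains the main tool for the initial value problem, a lower bound on the density in terms of the mass lying ahead. Theorem \ref{T3} is proved in Section 6.

\section{Preliminary lemmas}

In this section, we gather basic properties of the drift, of solutions, and of wave profiles.

Since $A_x=mA-u$ and $B_x=u-mB$, we have
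\begin{equation}\label{thx}
\theta_x=\Theta'(p)\Big(\frac{2mu}{S}-4m^2R(1-R)\Big).
\end{equation}
Consequently $\theta_x\ge0$ wherever $u\ge2mA$, and everywhere
\begin{equation}\label{thb}
0\le\beta-\theta\le\frac{2\gamma R}{m},\qquad -\gamma\min\{1,4R\}\le\theta_x\le\frac{2\gamma u}{mS}.
\end{equation}

We use the following classical facts \cite{Ar}. For bounded measurable $\theta$ and $q$, the fundamental solution of $w_t=w_{xx}+(\theta w)_x+qw$ over a time lag $\tau\le T$ lies between $C^{-1}\tau^{-1/2}e^{-C(x-y)^2/\tau}$ and $C\tau^{-1/2}e^{-(x-y)^2/(C\tau)}$. Moreover, bounded solutions satisfy interior H\"older estimates. The constants depend only on $T$ and on bounds for $|\theta|$ and $|q|$.

\begin{lem}\label{cauchy}
\begin{itemize}
\item[(i)] For admissible $u_0$, \eqref{ueq} has a unique nonnegative global mild solution which is bounded on bounded time intervals. It is positive and classical for $t>0$. On bounded time intervals, $\theta_x$ is bounded and $u$ has Gaussian decay at each end of $\R$ near which $u_0$ vanishes.
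\item[(ii)] For every solution with bounded initial function there is $T_0\ge1$ such that $u$ is bounded and H\"older continuous on $[T_0,\infty)\times\R$, with constants depending only on $f$ and an upper bound for $\beta$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Replace $\theta[u(t)]$ by $\theta[u((t-1/n)_+)]$. The resulting problem can be solved step by step, and $0\le u_n\le e^t\|u_0\|_\infty$. The Gaussian and H\"older estimates are uniform in $n$, and they keep $S$ locally bounded away from zero. Hence a subsequence converges to a solution. It is classical by \eqref{thx} and Schauder estimates.

For any solution and $t\le T$, the Gaussian bounds give the stated decay. They also give $S\ge c_Te^{-mx_+}$ for front-like data and $S\ge c_Te^{-m|x|}$ for compactly supported data. Thus $u/S$ and $\theta_x$ are bounded. Two solutions satisfy $u_1|\theta[u_1]-\theta[u_2]|\le C(u_1/S_1)\|u_1-u_2\|_\infty$. Uniqueness therefore follows from Duhamel's formula and Gronwall's inequality.

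(ii) Let $\varphi={\rm sech}(\ep(\cdot-y))$ with $\ep^2+\beta\ep\le b/2$. By \eqref{fb}, $\frac d{dt}\int\varphi u\le b\int\varphi-\frac b2\int\varphi u$. Thus $\sup_y\int\varphi u\le3\int\varphi$ for large $t$. Since $f(u)\le u$, the upper Gaussian bound turns this into a bound for $u$, and the H\"older estimate follows.
\end{proof}

For a solution with admissible initial function, set
\[
M(t,x)=\int_x^\infty u,\quad N(t,x)=\int_{-\infty}^xu,\quad \cM(t)=M+N,\quad H(t,x)=\int_x^\infty f(u).
\]
For front-like data, $N=\cM=\infty$. Integration of \eqref{ueq} gives
\begin{equation}\label{Meq}
M_t=M_{xx}+\theta M_x+H,\qquad H\le M.
\end{equation}
By Lemma \ref{cauchy}(ii), $u$ is uniformly small on $[x,\infty)$ when $M(t,x)$ is small. So for each $\ep>0$ there is $s_\ep>0$, with the same dependence as the constants in that lemma, such that
\begin{equation}\label{small}
H(t,x)\ge(1-\ep)M(t,x)\quad\text{whenever }t\ge T_0\text{ and }M(t,x)\le s_\ep.
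\end{equation}

\begin{lem}\label{tail}
If $u_0$ is admissible, then $u/M\to\infty$ as $x\to\infty$, uniformly for $t$ in compact subsets of $(0,\infty)$.
\end{lem}

\begin{proof}
We may assume that $u_0=0$ on $(0,\infty)$. Fix $T$. Let $\eta(x)=(1+x_+^3)^{1/3}-1$, $\psi=e^{-Kt}\eta$ with $K>0$, and $\omega=u-\psi M$. Since $0\le\eta'\le1$, the function $q=\theta_x+P(u)-2\psi_x$ is bounded for $t\le T$, independently of $K$. By \eqref{ueq} and \eqref{Meq},
\[
\omega_t-\omega_{xx}-\theta\omega_x-q\omega\ge e^{-Kt}M\big[(K-1+q)\eta+\eta''-\beta\eta'\big].
\]
The bracket is nonnegative for large $K$, because $\eta''\ge0$ everywhere and $\eta''\ge\beta\eta'$ near $0$. As $\omega$ is bounded and $\omega(0,\cdot)=u_0\ge0$, the maximum principle gives $u\ge e^{-KT}\eta M$ for $t\le T$.
\end{proof}

For a solution of \eqref{W}, write $F=U'+aU$, so that
\begin{equation}\label{UF}
U'=F-aU,\qquad F'=-P(U)U.
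\end{equation}
If $U$ is bounded, then so are $F$ and $U'$. Indeed, $F'$ is bounded, and each unit interval contains a point where $|U'|\le\sup U$.

\begin{lem}\label{prof}
\begin{itemize}
\item[(i)] A bounded positive solution of \eqref{W} with $U\le\frac12$ near $+\infty$ (resp. $-\infty$) satisfies $U,F\to0$ there.
\item[(ii)] Let $U_n$ be positive and uniformly bounded on $\R$, with $U_n(0)=\frac12$ and $U_n\le\frac12$ on $[0,\infty)$. Suppose that $U_n$ solves \eqref{W} on $(-\infty,L_n)$ with parameters $(c_n,m_n)\to(c,m)$, where $L_n\to\infty$. Then a subsequence converges locally uniformly to a semi-wave with parameters $(c,m)$.
\item[(iii)] If a bounded positive solution of \eqref{W} satisfies $0<h\le U\le2$ near $-\infty$, and $\gamma<hb_1/4$, then $U(-\infty)=1$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Near that end, $F$ is monotone and bounded, so $f(U)$ is integrable. As $U'$ is bounded, $U\to0$. Then $U'$ tends to the limit of $F$, which must be zero.

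(ii) By \eqref{UF}, a subsequence of $(U_n,F_n)$ converges locally uniformly to some $(U,F)$ with $U(0)=\frac12$. By dominated convergence the drifts converge to $\theta[U]$, so \eqref{UF} holds in the limit. At a zero of $U$ we would have $U'=F=0$, whence $U\equiv0$. So $U>0$, and (i) applies.

(iii) Let $l_-\le l_+$ be the lower and upper limits of $U$ at $-\infty$, and $D=l_+-l_-$. All limit points of $mA$ and $mB$ at $-\infty$ lie in $[l_-,l_+]$. Writing \eqref{thx} as $\theta_x=m^2\Theta'(p)\big(\frac{2U}{mS}-1+(1-2R)^2\big)$, we get $\limsup_{x\to-\infty}|\theta_x|\le2\gamma D/h$.

There are sequences tending to $-\infty$ along which $U\to l_\pm$, $U'\to0$ and $\limsup(\pm U'')\le0$. Hence $P(l_+)\ge-2\gamma D/h$ and $P(l_-)\le2\gamma D/h$. By \eqref{fb}, both $l_+-1$ and $1-l_-$ are at most $2\gamma D/(hb_1)$. This forces $D=0$ and $l_\pm=1$.
\end{proof}

\section{Existence of traveling waves}

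In this section, we prove Theorem \ref{T1}. The scheme of freezing the signal, trapping the solution between sub- and super-solutions, and applying Schauder's theorem is that of Salako and Shen \cite{SS1,SS3}. Under (H3) we also truncate the source, in the spirit of \cite{NPR}. The space $C(\R)$ carries the topology of locally uniform convergence.

\begin{proof}[Proof of Theorem \ref{T1} under {\bf (H1)}]
Let $c=2-\beta$ and $\nu=(1-m_0)/2$. Choose $h=h(f,m_0)\in(0,\frac12]$ such that $Lh(2x+1)^2e^{-(1-\nu)x}\le\nu^2/2$ for $x\ge0$. Define
\[
U^+(x)=\begin{cases}2,&x\le0,\\ e^{-x}(x+3-e^{-\nu x}),&x\ge0,\end{cases}\qquad
U^-(x)=\begin{cases}h,&x\le0,\\ he^{-x}(2x+e^{-\nu x}),&x\ge0.\end{cases}
\]
Then $0<U^-\le U^+\le2$, $U^-\le1$, and $(U^+)'(0^+)<0<(U^-)'(0^+)$. Let $\mathcal E=\{u\in C(\R):U^-\le u\le U^+\}$.

Take $u\in\mathcal E$ and $\theta=\theta[u]$. We have $S\ge(h/m)e^{-mx_+}$ on $\R$, and $u,A\le4(1+x)e^{-x}$ for $x\ge0$. Since $1-m\ge2\nu$, \eqref{thb} gives
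\[
\beta-\theta,\ |\theta_x|\le\frac{16\gamma}h(1+x)e^{-2\nu x}\quad(x\ge0),\qquad |\theta_x|\le\frac{4\gamma}h\quad(x\le0).
\]
Put $\mathcal LU=U''+(c+\theta)U'+\theta_xU+f(U)$, and note that $c+\theta=2-(\beta-\theta)$. The operator $\frac{d^2}{dx^2}+2\frac d{dx}+1$ maps $e^{-x}\phi$ to $e^{-x}\phi''$. Hence, for $x>0$,
\begin{align*}
\mathcal LU^+&\le-\nu^2e^{-(1+\nu)x}+C\gamma(1+x)^2e^{-(1+2\nu)x},\\
\mathcal LU^-&\ge\tfrac12h\nu^2e^{-(1+\nu)x}-C\gamma(1+x)^2e^{-(1+2\nu)x},
\end{align*}
with $C=C(f,m_0)$. For $x<0$ we have $\mathcal LU^+=2(P(2)+\theta_x)$ and $\mathcal LU^-=h(P(h)+\theta_x)$. Thus, if $\gamma_0$ is small, then $\mathcal LU^+\le0\le\mathcal LU^-$ in the sense of distributions on $\R$.

Choose $K>0$ such that $w\mapsto(K+\theta_x)w+f(w)$ is nondecreasing on $[0,2]$ for all $x$ and all $u\in\mathcal E$. Let $\Phi(u)$ be the unique bounded solution $U$ of
\begin{equation}\label{lin}
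-U''-(c+\theta)U'+KU=(K+\theta_x)u+f(u).
\end{equation}
The maximum principle gives $\Phi(\mathcal E)\subset\mathcal E$. The set $\Phi(\mathcal E)$ is bounded in $C^2(\R)$, hence relatively compact. By dominated convergence, $\theta$ and $\theta_x$ depend continuously on $u\in\mathcal E$. Together with uniqueness for \eqref{lin}, this shows that $\Phi$ is continuous.

By the Schauder-Tychonoff theorem, $\Phi$ has a fixed point, which is a semi-wave with speed $c$. If $\gamma_0<hb_1/4$, it is a traveling wave by Lemma \ref{prof}(iii).
\end{proof}

Under (H3), let $\kappa$ be a minimizer in \eqref{clin}. Minimizers tend to $1$ as $\ep_0\to0$. So, for small $\ep_0$,
\begin{equation}\label{kap}
\beta\le\tfrac18,\qquad \Theta'(\kappa)=1-\kappa^{-2},\qquad 1\le\kappa\le\min\{\tfrac54,\tfrac{1+m}2\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1} under {\bf (H3)}]
Let $\gamma_1=\min\{\frac18,-P(2),\frac12P(\frac12)\}$. Choose $K_0\ge4$ such that $w^2-\frac72|w|+P(2)-\frac18\ge\frac12w^2$ for $|w|\ge K_0$. We require $\ep_0m(m+K_0)\le\gamma_1$, which implies $\gamma\le\gamma_1$. The proof has three steps.

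\smallskip\noindent{\bf Step 1.} We solve a problem in which the source is switched off for $x>0$.

For large $n$, let $\mathcal E_n$ be the set of $u\in C(\R)$ with $\frac1n\le u\le2$ on $(-\infty,0]$ and $0\le u\le\frac1n$ on $[0,\infty)$. Given $(c,u)\in[1,3]\times\mathcal E_n$, put $\theta=\theta[u]$, $a=c+\theta\in[\frac12,\frac72]$ and $q=\min\{\theta_x,\gamma_1\}$. Then $|q|\le\gamma_1$.

On $(-\infty,0]$, let $U$ be the bounded solution of \eqref{lin} with $\theta_x$ replaced by $q$, with $K$ large and $U(0)=\frac1n$. On $[0,\infty)$, let $U=\frac1n\exp(-\int_0^xa)$. Put $w=-U'/U$, and let $c'$ be the point of $[1,3]$ nearest to $c+w(0^-)-a(0)$. The constants $\frac1n$ and $2$ are a sub- and a super-solution on $(-\infty,0)$, so $U\in\mathcal E_n$. As before, the map $(c,u)\mapsto(c',U)$ is continuous and compact, and so has a fixed point. At the fixed point,
\[
w'=w^2-aw+P(U)+q\quad\text{on }(-\infty,0).
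\]

Suppose that $w(0^-)>a(0)$. Then $c=3$, so $a\ge\frac52$, and $w'<0$ wherever $w=1$. Hence $w>1$ on $(-\infty,0)$, which contradicts $U\le2$.

Thus $w(0^-)\le a(0)<K_0$. It follows that $|w|\le K_0$: a value above $K_0$ would persist up to $x=0$, and a value below $-K_0$ would cause blow-up to the left.

Suppose next that $w(0^-)<a(0)$. Then $c=1$ and $a\le\frac32$. Since $U\le\frac1ne^{K_0|x|}$, we have $P(U)\ge\frac78$ on a subinterval of $(-\infty,0)$ whose length tends to infinity with $n$. There $w'\ge\frac3{16}$, which contradicts $|w|\le K_0$ for large $n$.

Hence $w(0^-)=a(0)$. From $|w|\le K_0$ we get $S\ge2U/(m+K_0)$, and \eqref{thx} gives $\theta_x\le\gamma_1$. So $q=\theta_x$, $U\in C^1(\R)$, and
\begin{equation}\label{cut}
(U'+aU)'+f(U){\bf 1}_{x<0}=0\quad\text{on }\R.
\end{equation}

\smallskip\noindent{\bf Step 2.} We show that $c\le\cl$.

Assume that $c>\cl$. Then $a\ge2-2\beta\ge\frac74>\kappa$, so $\phi=e^{\kappa x}U\in H^1(\R)$. Test \eqref{cut} with $e^{2\kappa x}U$ and use $f(U)\le U$. With $L^2$ norms, this gives
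\begin{equation}\label{en}
\kappa(c-\cl)\|\phi\|^2+\|\phi'\|^2\le\int(\Theta(\kappa)-\theta)\,\phi\,(\phi'+\kappa\phi).
\end{equation}
Let $\psi=j*\phi$, where $j(x)=\frac{m^2-\kappa^2}{2m}e^{\kappa x-m|x|}$ is a probability density. Then $\|\psi'\|\le\|\phi'\|$ and $\|\phi-\psi\|\le C\|\phi'\|$. Here and below in this step, $C$ depends only on $m$.

Since $\psi$ is a multiple of $e^{\kappa x}S$, the function $d=\kappa-p$ equals $\psi'/\psi$, and $|d|\le2m$. Therefore
\[
\|d\phi\|\le\|\psi'\|+2m\|\phi-\psi\|\le C\|\phi'\|.
\]
As $\int d\,\psi^2=\int\psi\psi'=0$, we also have
\[
\Big|\int d\,\phi^2\Big|\le\big(\|d\phi\|+\|\psi'\|\big)\|\phi-\psi\|\le C\|\phi'\|^2.
\]
Now $|\Theta(\kappa)-\theta|\le\ep_0|d|$ and $|\Theta(\kappa)-\theta-\Theta'(\kappa)d|\le\ep_0d^2$. So the right side of \eqref{en} is at most $C\ep_0\|\phi'\|^2$. This is a contradiction if $C\ep_0\le1$.

\smallskip\noindent{\bf Step 3.} We let $n\to\infty$.

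Denote the solution by $U_n$. Its lower limit $l_-\ge\frac1n$ at $-\infty$ satisfies $P(l_-)\le\gamma<P(\frac12)$, by the argument in Lemma \ref{prof}(iii) and $\theta_x\ge-\gamma$. So $l_->\frac12$. For the same reason, $U_n$ has no local minimum with value below $\frac12$ in $(-\infty,0)$.

Let $x_n$ be the largest point where $U_n=\frac12$. Then $U_n\ge\frac12$ on $(-\infty,x_n]$, and $-x_n\ge K_0^{-1}\ln(n/2)$. Apply Lemma \ref{prof}(ii) to $U_n(\cdot+x_n)$, and then Lemma \ref{prof}(iii) with $h=\frac12$, taking $\ep_0m^2<b_1/8$. We obtain a traveling wave with speed at most $\cl$. Its speed equals $\cl$ by Theorem \ref{T2}(2), which is proved independently below.
\end{proof}

\section{Nonexistence of traveling waves}

In this section, we prove Theorem \ref{T2} by examining the leading edge of a semi-wave.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $U$ be a semi-wave with speed $c$, and let $U\le\frac12$ on $[x_0,\infty)$. We proceed in five steps.

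\smallskip\noindent{\bf Step 1.} We prove (1).

On $[x_0,\infty)$, $F$ decreases to $0$. So $Y=F/U$ is positive, and by \eqref{UF},
\begin{equation}\label{ric}
Y'=-P(U)+Y(a-Y).
\end{equation}
If $c+\beta<2$, then $\limsup_{x\to\infty}Y'\le-1+\frac14(c+\beta)_+^2<0$, which is impossible. This proves (1).

The right side of \eqref{ric} is at most $-\frac12P(\frac12)$ when $Y$ is small or large. Hence $Y$ stays between two positive constants on $[x_0,\infty)$. Since $(\ln F)'=-P(U)/Y$, the functions $F$, $U$ and $1-P(U)$ decay exponentially.

\smallskip\noindent{\bf Step 2.} We derive an integral inequality.

Let $1\le\kappa\le m$ and $\ell_0=1-\kappa^{-2}$. Suppose that, for some number $\ell$,
\begin{equation}\label{tan}
\theta\le\Theta(\kappa)-\ell(\kappa-p)\quad\text{on }[x_0,\infty).
\end{equation}
Put $V=e^{\kappa x}S$, $G=e^{\kappa x}F$, $Z=\kappa-1/Y$ and $E=(1-P(U))/Y$. Then $E$ decays exponentially, and
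\[
(\ln V)'=\kappa-p,\qquad(\ln G)'=Z+E,\qquad Y+\frac1Y=\kappa+\frac1\kappa-\ell_0Z+\frac{YZ^2}{\kappa^2}.
\]
By \eqref{ric}, $(\ln Y)'=c+\theta-Y-1/Y+E$. We integrate this, using \eqref{tan} and the boundedness of $\ln Y$, and obtain
\begin{equation}\label{key}
(\ell-\ell_0)\ln V+\ell_0\ln\frac VG+\int_{x_0}^x\frac{YZ^2}{\kappa^2}\le C+\big(c-c(\kappa)\big)x,\qquad x\ge x_0.
\end{equation}
The ratio $V/G=S/(YU)$ is bounded below by a positive constant, because $U'/U=Y-a$ is bounded on $[x_0,\infty)$.

\smallskip\noindent{\bf Step 3.} We prove (2).

Suppose that $c<\cl$. By (1) and \eqref{kap}, $\frac74\le a\le\frac{17}8$. Then $Y'\le1-P(U)-(Y-1)^2+Y/8$, which implies $\limsup_{x\to\infty}Y\le\frac32$. Hence $-U'/U\ge\frac18$ for large $x$. It follows that $A\le U/(m+\frac18)$ and $B\ge(1-o(1))U/m$, so $p\ge0$ for large $x$.

Take $\kappa$ as in \eqref{kap} and enlarge $x_0$. By concavity, \eqref{tan} holds with $\ell=\Theta'(\kappa)=\ell_0$. The left side of \eqref{key} is then bounded below, while the right side tends to $-\infty$. This proves (2).

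\smallskip\noindent{\bf Step 4.} Under the assumptions of (3), we exclude $c\le\cl$.

Now $c(\cdot)$ is nonincreasing on $(0,m]$ and increasing on $[m,\infty)$, so $\cl=c(m)$. Inequality \eqref{tan} holds with $\kappa=m$ and the given $\ell\ge\ell_0$. Also, $V$ is nondecreasing, since $p\le m$. Thus each of the three terms on the left of \eqref{key} is bounded below. If $c\le\cl$, each is therefore bounded above as well. Moreover, for some $c'>0$,
\begin{equation}\label{VG}
V(x)\ge\int_{x_0}^xe^{my}U(y)\,dy\ge c'\int_{x_0}^xG(y)\,dy.
\end{equation}

If $m>1$, then $\ell_0>0$, so $V/G$ is bounded. But $(\ln G)'=Z+E\in L^2(x_0,\infty)$. Hence $G(x-y)/G(x)\to1$ as $x\to\infty$, locally uniformly in $y$. By \eqref{VG}, $V/G\to\infty$, a contradiction.

If $m=1$, then $\ell>\ell_0=0$, so $V$ is bounded and $G$ is integrable by \eqref{VG}. Since $a\le2$, we have $Y'\le1-P(U)-(Y-1)^2$. Thus $Y+\int_x^\infty(1-P(U))$ is nonincreasing, and its limit must be $1$. So $Y\ge1-\int_x^\infty(1-P(U))$, and the negative part of $Z$ is integrable. Then $G$ is bounded away from zero, again a contradiction.

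\smallskip\noindent{\bf Step 5.} We prove (3).

If (3) fails, there are $m_n\to m$ and corresponding semi-waves $U_n$ with speeds $c_n<\cl(m_n)+\frac1n$. By (1) and the continuity of $\cl$ in $m$, we may assume that $c_n\to c\le\cl(m)$. By Lemma \ref{cauchy}(ii), the $U_n$ are uniformly bounded.

Also $\sup U_n>\frac12$. Otherwise $F_n$ would be strictly decreasing on $\R$, with both limits zero by Lemma \ref{prof}(i). After translation, Lemma \ref{prof}(ii) therefore yields a semi-wave with speed $c$. This contradicts Step 4.
\end{proof}

\section{Sub- and super-solutions in the mass variable}

In this section, we construct the barriers needed for Theorem \ref{T3}. The drift is close to $\beta$ only where the signal from behind dominates the signal from ahead. We must therefore prevent the population from breaking up into separate clusters. We do this by bounding $u=-M_x$ from below by a function of $M$.

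Such a bound is a steepness estimate for $M$. Steepness comparison for scalar equations goes back to \cite{KPP}; compare also the shape defect function of \cite{AHR}.

Throughout, $u_0$ is admissible and $m\le m_0$. Put
\[
\nu=\frac{1-m_0}2,\qquad k=1-\nu,\qquad\rho(s)=\max\{s^\nu,s\},
\]
and
\[
g(z)=kz\Big(1-\frac{z^\nu}{1+\nu}\Big)\quad(0\le z\le1),\qquad g(z)=g(1)\quad(z\ge1).
\]
Then $g$ is $C^1$ and concave, $g(z)\le k\min\{z,1\}$, and $hg(s/h)$ is nondecreasing in both $s$ and $h$. Let
\[
0<\sigma\le\frac\nu2,\qquad0<h_0\le\frac{\nu^2}{9L}.
\]
In particular, $\sigma\le\frac14$ and $P(h_0)\ge\frac{35}{36}$.

\begin{lem}\label{contact}
Let $h(\cdot)$ be continuous, with $0<h\le h_0$ and $e^{-\sigma t}h(t)$ nonincreasing. Let $\tilde g\ge0$ be a concave, $C^1$, piecewise $C^2$ extension of $g|_{[0,1]}$. Suppose that $u\ge h\tilde g(M/h)$ near $(t,x)$ for times up to $t$, with equality at $(t,x)$. Then, at that point, with $z=M/h$,
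\begin{equation}\label{con}
\tilde g\,\big(P(u)+\theta_x-\sigma\big)+\tilde g^2\tilde g''-\tilde g'\Big(\frac Hh-\sigma z\Big)\le0,
\end{equation}
where either one-sided value of $\tilde g''(z)$ may be used. If $z<1$, then $\theta_x\le-\frac29\nu^2z^\nu$.
\end{lem}

\begin{proof}
By concavity, $\tilde g-z\tilde g'\ge0$. So we may replace $h(\tau)$ by the smaller function $h(t)e^{\sigma(\tau-t)}$ for $\tau\le t$. By \eqref{ueq} and \eqref{Meq}, $\omega=u-h\tilde g(M/h)$ then satisfies
\[
\omega_t-\omega_{xx}-\theta\omega_x=\theta_xu+f(u)-\sigma h(\tilde g-z\tilde g')-\tilde g'H+\tilde g''u^2/h.
\]
At $(t,x)$ the left side is nonpositive and $u=h\tilde g$. This gives \eqref{con}.

Let $z<1$. Since $g\le kz$ and $k^2(1+\nu)\le1-\nu$,
\[
(1-\sigma)(g-zg')+g^2g''\ge\frac{k\nu z^{1+\nu}}{1+\nu}\big(1-\sigma-k^2(1+\nu)\big)\ge\frac{\nu^2}3z^\nu g.
\]
Also $H/h\le z$ and $P(u)\ge1-\nu^2z^\nu/9$. Inserting these bounds in \eqref{con} gives the last assertion.
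\end{proof}

The next lemma converts steepness into control of the drift.

\begin{lem}\label{Rb}
Fix a time and $0<h<\cM$. Suppose that $u\ge hg(M/h)$ wherever $M\le h$, and that $S\ge c_0h/m$ wherever $h\le M\le h/m$, for some $c_0>0$. Then $R\le Cm\rho(M/h)$ on $\R$, where $C$ depends only on $m_0$ and $c_0$.
\end{lem}

\begin{proof}
Let $z=M(x)/h$. Since $R\le\min\{1,M/S\}$, the claim is clear for $z\ge1$. For $z<1$, let $y$ be the point where $M=h$. Since $1/g(s)=1/(ks)+O(s^{\nu-1})$,
\[
x-y\le\int_z^1\frac{ds}{g(s)}\le\frac1k\ln\frac1z+C.
\]
As $|S_x|\le mS$, this gives $S(x)\ge e^{-C}z^{m/k}c_0h/m$. It remains to note that $1-m/k\ge\nu$.
\end{proof}

We next construct a super-solution for $M$. Let $s_1\in(2,3)$ be the first point where $s-\frac\nu6s^{1+\nu}=2$. Put $\zeta(s)=s-\frac\nu6s^{1+\nu}$ for $0\le s\le s_1$, and $\zeta(s)=2$ for $s\ge s_1$. Then $\zeta$ is nondecreasing. We claim that there is $c_1=c_1(f,m_0)>0$ such that
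\begin{equation}\label{zeta}
\zeta'(s)+\frac1{\zeta(s)}\int_0^sP(\zeta)\le2-c_1\rho(s)\qquad(s>0),
\end{equation}
where $\zeta'$ is the right derivative.

For $s<s_1$, put $y=\nu s^\nu/6\le\nu/3$. The left side of \eqref{zeta} is at most $2-\nu y+y^2/(1-y)\le2-\nu y/2$. For $s\ge s_1$, it is at most $\frac32+\frac12P(2)(s-s_1)$, and $P(2)<0$. This proves the claim.

Define $\overline M$ by $\overline M'=-\zeta(\overline M)$ and $\overline M(0)=1$. Then $e^\xi\overline M(\xi)$ has a positive finite limit as $\xi\to\infty$, and $\overline M(\xi)=2|\xi|+O(1)$ as $\xi\to-\infty$.

\begin{lem}\label{upper}
Let $c\in\R$, let $t_1$ be sufficiently large, and then let $X$ be sufficiently large. At least one of the following holds.
\begin{itemize}
\item[(a)] There is $C$ such that $u(t,x)\le Ce^{-(x-ct)}$ for all $t\ge0$, $x\in\R$.
\item[(b)] At some point $(t,x)$ with $t>t_1$, we have $M=\overline M(x-ct-X)$ and $c+\theta\le2-c_1\rho(M)$.
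\end{itemize}
\end{lem}

\begin{proof}
By \eqref{fb}, for $x\le0$ and $1\le t\le T$,
\[
\frac d{dt}\int_x^0u\le C_T+b\Big(|x|-\int_x^0u\Big).
\]
Hence, if $t_1$ is large, $M(t,x)\le\frac32|x|+C_T$ for $x\le0$ and $t_1\le t\le T$. Together with Gaussian decay on the right, this shows that
\begin{equation}\label{MM}
M(t,x)<\overline M(x-ct-X)
\end{equation}
for large $|x|$, uniformly in $t\in[t_1,T]$. For large $X$, \eqref{MM} also holds for all $x$ at $t=t_1$.

If \eqref{MM} holds for all $t\ge t_1$ and all $x$, then $M\le Ce^{-(x-ct)}$. The upper Gaussian bound then gives (a).

Otherwise there is a first point of contact $(t,x)$. Let $s=M(t,x)$, and abbreviate the translated barrier by $\overline M$. The function $\bar u=\zeta(\overline M)$ is nonincreasing in space, so $q=f'_+(\bar u)$ is bounded and nondecreasing. By the majorization argument of \cite{HLP},
\[
H-\int_x^\infty f(\bar u)\le\int_x^\infty q\,(u-\bar u)=\int_x^\infty(M-\overline M)\,dq\le0.
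\]
That is, $H\le\int_0^sP(\zeta)$. At the point of contact we also have $M_x=-\zeta$, $M_{xx}\le\zeta\zeta'$ and $M_t\ge c\zeta$. Now \eqref{Meq} and \eqref{zeta} give (b).
\end{proof}

\begin{lem}\label{lower}
For every $c<2-\beta$, $\inf_{t\ge T_0}M(t,ct)>0$.
\end{lem}

\begin{proof}
As $M$ decreases in $x$, we may assume that $c+\beta>0$. Choose $\ep>0$ with $\frac14(c+\beta)^2+\ep^2<1-\ep$. By \eqref{Meq} and \eqref{small},
\[
M_t\ge M_{xx}+\beta M_x+(1-\ep)M\quad\text{wherever }M\le s_\ep,\ t\ge T_0.
\]
With $\xi=x-ct$, the function $\alpha e^{-(c+\beta)\xi/2}\cos(\ep\xi)$ is a strict sub-solution of the corresponding equation in $|\xi|<\pi/(2\ep)$, and it vanishes on the lateral boundary. For small $\alpha>0$, it is below $s_\ep$, and it is below $M$ at $t=T_0$. Hence it stays below $M$.
\end{proof}

\section{Spreading speeds and confinement}

In this section, we prove Theorem \ref{T3}. System \eqref{P} is invariant under $x\mapsto-x$. So, for compactly supported data, each statement about $M$ has a mirror statement about $N$.

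\begin{proof}[Proof of Theorem \ref{T3} under {\bf (H1)}]
Take $\sigma=\nu/2$ and $h_0=\nu^2/(9L)$. For small $\ep>0$, put
\[
h_1(t)=\min\{h_0,\ep e^{\sigma t}\},\qquad h(t)=\min\Big\{h_1(t),\ \frac m3\min_{T_0\le\tau\le t}e^{\sigma(t-\tau)}\cM(\tau)\Big\}.
\]
For $t\ge T_0$, $h$ is as in Lemma \ref{contact}, and $\cM\ge3h/m$.

\smallskip\noindent{\bf Step 1.} We show that, for $t\ge T_0$ and $x\in\R$,
\begin{equation}\label{steep}
u>h\,g\big(\min\{M,N\}/h\big),\qquad\beta-\theta\le2C_1\gamma\rho(M)/h,
\end{equation}
where $C_1$ depends only on $m_0$.

Suppose that the first inequality holds, with $\ge$, at some time. On the interval $\{M\ge h,\ N\ge h\}$ we have $u\ge g(1)h$, and this interval carries mass at least $h/m$. Thus each of its points has mass at least $g(1)h/m$ within distance $1/m$, so that $S\ge g(1)h/(em)$ there. The interval contains $\{h\le M\le h/m\}$. Lemma \ref{Rb} therefore gives
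\begin{equation}\label{R1}
R\le C_1m\rho(M/h).
\end{equation}
By \eqref{thb} and $h\le1$, the second inequality in \eqref{steep} follows at that time.

It remains to prove the first inequality. By Lemma \ref{tail}, it holds near each end of $\R$ at which $u_0$ vanishes, uniformly in $\ep$ and locally uniformly in $t$. For front-like data, take $\ep\le u_0$ near $-\infty$, and let $\gamma_0\le\frac12$. Wherever $D=h_1-u$ is positive, we have $P(u)+\theta_x\ge\sigma$, and so $D_t\le D_{xx}+\theta D_x+\sigma D$. The maximum principle gives $u\ge h_1(t)-Ce^{x+(2+\beta)t}$. Since $g(1)<1$, the inequality holds near $-\infty$ as well, locally uniformly in $t$. For small $\ep$, it holds on all of $\R$ at $t=T_0$.

If it ever fails, there is therefore a first point of contact. By reflection we may assume that $M\le N$ there. Near that point the barrier equals $hg(M/h)$, because $N>h$. Let $z=M/h$.

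If $z\ge1$, then \eqref{con} gives $\theta_x\le\sigma-P(h_0)<-\frac12$, contrary to $\theta_x\ge-\gamma$. If $z<1$, then Lemma \ref{contact}, \eqref{thb} and \eqref{R1} give $\frac29\nu^2\le4C_1\gamma$, which is false for small $\gamma_0$. This proves \eqref{steep}.

From now on we also require $2C_1\gamma_0<c_1h_0$. Then
\begin{equation}\label{good}
\beta-\theta<c_1\rho(M)\quad\text{on }\R,\text{ whenever }h(t)=h_0.
\end{equation}

\smallskip\noindent{\bf Step 2.} We prove (1) and (2).

For front-like data, $h(t)=h_0$ for large $t$. Then \eqref{good} excludes alternative (b) of Lemma \ref{upper} with $c=2-\beta$, which gives the upper bound. The lower bound follows from Lemma \ref{lower} and \eqref{steep}.

Now let $u_0$ have compact support, and let $0<c<2-\beta$. By Lemma \ref{lower}, $M$ and $N$ are bounded away from zero on $\{|x|\le ct,\ t\ge T_0\}$. Hence $\inf h>0$, and \eqref{steep} gives the lower bound in (2). Consequently $\cM(t)\to\infty$, so $h(t)=h_0$ for large $t$. The upper bound follows as before, on both sides.

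\smallskip\noindent{\bf Step 3.} We prove (3).

By uniqueness, $u$ is even. We have $\cM'=\int f(u)\le\cM$. By Lemma \ref{cauchy}(ii), $u\le1$ when $t\ge T_0$ and $\cM(t)$ is small, and then $\cM'\ge0$. Thus $\cM_*=\inf_{t\ge T_0}\cM$ and $h_*=\inf h$ are positive, and \eqref{steep} gives the lower bound for $u(t,0)$.

For $T_0\le\tau\le t$ we have $\cM(\tau)\ge\max\{\cM_*,e^{\tau-t}\cM(t)\}$, and so
\[
e^{\sigma(t-\tau)}\cM(\tau)\ge\cM_*^{1-\sigma}\cM(t)^\sigma.
\]
Hence there is $\cM_1$ such that, for large $t$, $\cM(t)\ge\cM_1$ implies $h(t)=h_0$.

Suppose that alternative (b) of Lemma \ref{upper} holds with $c=0$ at a point $(t,x)$. With $s=M(t,x)$, it reads
\[
\beta-\theta\ge\beta-2+c_1\rho(s).
\]
By \eqref{good}, $h(t)<h_0$, so $s<\cM(t)<\cM_1$. Since $s=\overline M(x-X)$, we get $x\ge X-C$. By \eqref{steep}, $2C_1\gamma\rho(s)\ge(\beta-2)h_*$, so $s\ge s_*>0$. Here $C$ and $s_*$ are independent of $X$.

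By evenness, $N\ge M\ge s_*$ on $[0,x]$. So \eqref{steep} yields
\[
\cM_1>\cM(t)\ge(X-C)\,h_*g(s_*/h_*).
\]
This is false for large $X$. Hence alternative (a) holds, and (3) follows by evenness.
\end{proof}

Under (H2), $\theta_x$ has no uniform lower bound. We use instead that a drift smaller than $2$ cannot prevent local growth.

\begin{proof}[Proof of Theorem \ref{T3} under {\bf (H2)}]
We apply Section 5 with $m_0=\frac12$, and with $\sigma\le\nu/2$ so small that $\beta_0^2<4(1-2\sigma)$. The constants $r_0,W_0,c_2,c_3,C_2,C_3$ and $h_0$ below depend only on $f$ and $\beta_0$.

\smallskip\noindent{\bf Step 1.} We prove two estimates which use only $|\theta|\le\beta_0$.

Let $\varphi$ solve $\varphi''+\beta_0\varphi'+(1-2\sigma)\varphi=0$, $\varphi(0)=1$, $\varphi'(0)=0$, up to its first positive zero $r_0$. Extend it evenly, and by zero outside $[-r_0,r_0]$. Then $\varphi''-\beta_0|\varphi'|+(1-2\sigma)\varphi\ge0$ in the sense of distributions. So $W(t,x)=\int\varphi(y-x)u(t,y)\,dy$ satisfies
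\[
W_t\ge\int\varphi(y-x)\big(P(u)-1+2\sigma\big)u\,dy.
\]
By Lemma \ref{cauchy}(ii), there is $W_0>0$ such that $W_t\ge\sigma W$ whenever $W\le W_0$ and $t\ge T_0$. With the lower Gaussian bound, we obtain
\begin{equation}\label{grow}
u(t,x)\ge c_2\min\big\{W_0,\ e^{\sigma(t-\tau)}W(\tau,x)\big\}\qquad(T_0\le\tau\le t-1).
\end{equation}
In particular, $M(t,x)\to\infty$ as $t\to\infty$, for each $x$.

The second estimate is
\begin{equation}\label{KM}
M(t,x)\le C_2u(t,x)+eM(t-1,x)\qquad(t\ge T_0+1).
\end{equation}
To prove it, we use the determinant argument of Karlin and McGregor \cite{KM}. Let $w_1,w_2$ solve $w_t=w_{xx}+(\theta w)_x+P(u)w$, starting at time $t-1$ from $u(t-1,\cdot){\bf 1}_{(-\infty,x)}$ and ${\bf 1}_{(x,x+1)}$ respectively. The function $w_1(y)w_2(y')-w_1(y')w_2(y)$ solves a linear parabolic equation in the half-plane $y<y'$. It vanishes on the boundary and is initially nonnegative, so it stays nonnegative. Taking $y=x$ at time $t$, we get
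\[
\int_x^\infty w_1\le\frac{w_1(t,x)}{w_2(t,x)}\int_\R w_2\le C_2u(t,x).
\]
The nonnegative function $u-w_1$ has mass at most $eM(t-1,x)$. This proves \eqref{KM}.

\smallskip\noindent{\bf Step 2.} We prove a steepness estimate.

Let $K=1+\pi$. Put $\tilde g=g$ on $[0,1]$ and $\tilde g(z)=g(1)\cos\frac{z-1}2$ on $[1,K]$. Take $h_0=\min\{\nu^2/(9L),W_0,s_{1/2}/K\}$. Choose $t_0\ge T_0$ such that $M(t,0)>Kh_0$ for $t\ge t_0$. Let $h(t)=\min\{h_0,\ep e^{\sigma t}\}$. By Lemma \ref{tail}, we can choose $\ep$ so small that
\begin{equation}\label{init}
u>\min\{M,h\}\quad\text{on }[t_0,t_0+1]\times[-r_0,\infty).
\end{equation}
We shall show that
\begin{equation}\label{steep2}
u>h\tilde g(M/h)\quad\text{wherever }t\ge t_0\text{ and }M\le Kh.
\end{equation}

\smallskip\noindent{\bf Claim.} {\it If \eqref{steep2} holds, with $\ge$, up to time $t$, then $u(t,x)\ge c_3h(t)$ for all $x\ge0$ with $M(t,x)\ge h(t)$.}
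\smallskip

For $t\le t_0+1$, this follows from \eqref{init}. Let $t>t_0+1$. If $M(t-1,x)\le h(t-1)/6$, then \eqref{KM} gives $u(t,x)\ge h(t)/(2C_2)$. Otherwise one of two cases occurs.

In the first case, $M(\tau,x)=h(\tau)/6$ for some $\tau\in[t_0,t-1]$. At time $\tau$, either $M\le h$ throughout $[x-r_0/2,x]$, so that $u\ge hg(\frac16)$ there, or this interval carries mass at least $5h/6$.

In the second case, $M(t_0,x)>h(t_0)/6$. We then take $\tau=t_0$, and $u\ge h/6$ on the same interval by \eqref{init}.

In both cases $W(\tau,x)$ is at least a fixed multiple of $h(\tau)$. Since $h(t)\le\min\{W_0,e^{\sigma(t-\tau)}h(\tau)\}$, the claim follows from \eqref{grow}.

\smallskip
Suppose now that \eqref{steep2} fails. By \eqref{init} and Lemma \ref{tail}, there is a first point of contact. At that point $x>0$ and $z=M/h<K$. We have $u\ge g(1)M$ if $z<1$, and $u\ge c_3M/K$ if $z\ge1$, by the claim. Require $2m_1\le\min\{g(1),c_3/K\}$. Then $u\ge2mM\ge2mA$, so $\theta_x\ge0$ by \eqref{thx}.

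Lemma \ref{contact} now excludes $z<1$. For $1\le z<K$, we have $\tilde g'\le0$ and $\tilde g^2\tilde g''\ge-\tilde g/4$, while $H/h\ge z/2\ge\sigma z$ by \eqref{small}. So the left side of \eqref{con} is positive, a contradiction. This proves \eqref{steep2}.

\smallskip\noindent{\bf Step 3.} We conclude.

For large $t$ we have $h=h_0$ and $M(t,1/m)>h_0/m$. A point with $h_0\le M\le h_0/m$ then satisfies $x>1/m$, and $u\ge c_3h_0$ on $[0,x]$ by the claim. So $S\ge c_3h_0/(em)$ there, and Lemma \ref{Rb} gives $R\le C_3m\rho(M)$.

Next, $\beta-\theta\le4\beta R$. For $p\ge0$ this follows from $\Theta(p)\ge\beta p/m$, which holds by concavity. For $p<0$ it follows from $R>\frac12$. Hence, if $8C_3m_1<c_1$, then $\beta-\theta<c_1\rho(M)$ for large $t$. Lemma \ref{upper} with $c=2-\beta$ gives the upper bounds in (1) and (2).

The lower bound on $0\le x\le ct$ follows from Lemma \ref{lower}, \eqref{steep2} and the claim. For compactly supported data, we conclude by reflection. For front-like data, $\inf_{x\le0}W(T_0,x)>0$, and \eqref{grow} gives the lower bound on $x\le0$. Case (3) does not occur under (H2), so the proof is complete.
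\end{proof}

\begin{thebibliography}{99}

\bibitem{AHR} J. An, C. Henderson and L. Ryzhik, Quantitative steepness, semi-FKPP reactions, and pushmi-pullyu fronts, arXiv:2208.02880.

\bibitem{Ar} D. G. Aronson, Non-negative solutions of linear parabolic equations, Ann. Scuola Norm. Sup. Pisa 22 (1968), 607--694.

\bibitem{AW} D. G. Aronson and H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, Adv. Math. 30 (1978), 33--76.

\bibitem{CPY} V. Calvez, B. Perthame and S. Yasuda, Traveling wave and aggregation in a flux-limited Keller-Segel model, Kinet. Relat. Models 11 (2018), 891--909; arXiv:1709.07296.

\bibitem{CRS} L. Chen, I. Ruau and W. Shen, Chemotaxis models with signal-dependent sensitivity and a logistic-type source, III: Bifurcation and spike-like solutions, arXiv:2610.20976.

\bibitem{Fi} R. A. Fisher, The wave of advance of advantageous genes, Ann. Eugenics 7 (1937), 355--369.

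\bibitem{GHT} Q. Griette, C. Henderson and O. Turanova, Speed-up of traveling waves by negative chemotaxis, arXiv:2210.10067.

\bibitem{HH} F. Hamel and C. Henderson, Propagation in a Fisher-KPP equation with non-local advection, J. Funct. Anal. 278 (2020), 108426.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, Inequalities, Cambridge University Press, 1934.

\bibitem{HR} C. Henderson and M. Rezek, Traveling waves for the Keller-Segel-FKPP equation with strong chemotaxis, arXiv:2304.10024.

\bibitem{JWXY} S. Ji, Z.-A. Wang, T. Xu and J. Yin, A reducing mechanism on wave speed for chemotaxis systems with degenerate diffusion, arXiv:2005.04446.

\bibitem{KM} S. Karlin and J. McGregor, Coincidence probabilities, Pacific J. Math. 9 (1959), 1141--1164.

\bibitem{KS} E. F. Keller and L. A. Segel, Traveling bands of chemotactic bacteria: a theoretical analysis, J. Theoret. Biol. 30 (1971), 235--248.

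\bibitem{KPP} A. Kolmogorov, I. Petrovsky and N. Piskunov, A study of the diffusion equation with increase in the amount of substance, and its application to a biological problem, Bull. Moscow Univ. Math. Mech. 1 (1937), 1--25.

\bibitem{KuS} H. I. Kurt and W. Shen, Chemotaxis systems with singular sensitivity and logistic source: boundedness, persistence, absorbing set, and entire solutions, arXiv:2205.00096.

\bibitem{KSX} H. I. Kurt, W. Shen and S. Xue, Stability, bifurcation and spikes of stationary solutions in a chemotaxis system with singular sensitivity and logistic source, arXiv:2403.14907.

\bibitem{NPR} G. Nadin, B. Perthame and L. Ryzhik, Traveling waves for the Keller-Segel system with Fisher birth terms, Interfaces Free Bound. 10 (2008), 517--538.

\bibitem{SS1} R. B. Salako and W. Shen, Spreading speeds and traveling waves of a parabolic-elliptic chemotaxis system with logistic source on $\R^N$, arXiv:1609.05387.

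\bibitem{SS3} R. B. Salako and W. Shen, Parabolic-elliptic chemotaxis model with space-time dependent logistic sources on $\R^N$. III. Transition fronts, arXiv preprint, 2018.

\bibitem{SSX} R. B. Salako, W. Shen and S. Xue, Can chemotaxis speed up or slow down the spatial spreading in parabolic-elliptic Keller-Segel systems with logistic source?, J. Math. Biol. 79 (2019), 1455--1490.

\bibitem{Sh} W. Shen, Existence, uniqueness, stability, and monotonicity of traveling waves for repulsion/attraction chemotaxis models with logistic type source, arXiv:2605.04401.

\end{thebibliography}
\end{document}
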